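# A short proof of the determinant evaluation of Bombieri, Hunt, van der Poorten, Krattenthaler and Zeilberger

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, elementary proof is given of the determinant evaluation by which Krattenthaler and Zeilberger settled a conjecture of Bombieri, Hunt, and van der Poorten. After a unitriangular change of bases, the free parameter factors out of the rows and columns.

## 1. Introduction

While constructing auxiliary polynomials for Thue's method, Bombieri, Hunt, and van der Poorten [2] were led to conjecture a product formula for a block determinant of binomial coefficients. Krattenthaler and Zeilberger [5] proved the following generalization (see also [4, Theorem 50]). The conjecture is the case $x=0$.

**Theorem 1 (Krattenthaler, Zeilberger).** *For integers $0\le c\le b$, let $\Delta(x;b,c)$ be the determinant of the $(b+c)\times(b+c)$ matrix with entries*

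$$
\begin{array}{c|ccc}
 & 0\le j<c & c\le j<b & b\le j<b+c\\ \hline
0\le i<c & \binom{x+j}{i} & \binom{x+j}{i} & \binom{2x+j}{i}\\[4pt]
c\le i<b & 0 & \binom{x+j}{i} & \binom{2x+j}{i}\\[4pt]
b\le i<b+c & 2\binom{x+j}{i-b} & \binom{x+j}{i-b} & 0
\end{array}
\tag{1.1}
$$

*Put $x_0=\frac12-\lceil b/2\rceil$ and*

$$
\Pi(x)=\prod_{i=1}^{c}
\Big(x+\Big\lceil\frac{c+i}2\Big\rceil\Big)_{b-c+\lceil i/2\rceil-\lceil (c+i)/2\rceil}
\Big(x+\Big\lceil\frac{b-c+i}2\Big\rceil\Big)_{\lceil (b+i)/2\rceil-\lceil (b-c+i)/2\rceil}.
\tag{1.2}
$$

(i) *If $b$ is even and $c$ is odd, then $\Delta(x;b,c)=0$.*

(ii) *In all other cases,*

$$
\Delta(x;b,c)=(-1)^c2^c\,\frac{\Pi(x)}{\Pi(x_0)}\prod_{i=1}^{b-c}\frac{(x_0+i)_c}{(i)_c}.
\tag{1.3}
$$

Here $(a)_k=\Gamma(a+k)/\Gamma(a)$, which is a rational function of $a$ for every integer $k$. Since $x_0$ is not an integer, $\Pi(x_0)$ is finite and nonzero.

The proof in [5] is, to my knowledge, the only previous one. It identifies the linear factors of the determinant one at a time. This requires explicit row dependencies in eight ranges of the parameters, and their verification by hypergeometric summations and transformations fills most of the paper's 49 pages. Another determinant conjectured in [2] was later evaluated by van der Poorten [7].

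The proof below obtains all the factors at once and uses no summation formula. We read the columns as power series in $t$ and adapt the bases to the reflection $1+t\mapsto(1+t)^{-1}$. Part (i) then follows by counting even functions. For part (ii), a differential equation shows that the new entries have the form $\gamma_{i,k}\,G_i(x)/G_k(x)$ with $\gamma_{i,k}$ independent of $x$.

The initial row reduction and the choice of the point $x_0$ for finding the constant are taken from [5]. The other tools are classical. Manipulating determinants through generating functions is standard; see, for example, [3]. Lemma 1 constructs the diagonal Padé approximants of the binomial series, which underlie Thue's own work (see [6]). Its polynomials are Jacobi polynomials, and its differential equation is of Pöschl–Teller type. The expansion in Lemma 2 is a form of a quadratic transformation of the Gauss series (see [1, Chapter 3]). Everything we need from these sources is proved here.

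Section 2 contains the proof of the theorem, apart from three short computations that are postponed to Section 3.

## 2. Proof of Theorem 1

Both assertions are identities between rational functions of $x$, so we may assume that $x$ is a complex number that is not an integer. Throughout,

$$
d=b-c,\qquad y=x+\frac b2,\qquad u=1+t=e^z .
$$

All series are formal. Since $t=z+O(z^2)$, a series in $t$ is also a series in $z$. The words *even* and *odd*, applied to a series, always refer to $z$.

For power series $F_0,\dots,F_{m-1}$, let $|F_0,\dots,F_{m-1}|$ be the determinant whose $(i,j)$-entry, $0\le i,j<m$, is the coefficient of $t^i$ in $F_j$. We use three rules.

**(A)** The determinant is unchanged if all $F_j$ are multiplied by the same power of $u$. It is also unchanged if coefficients are taken with respect to any series $\varphi_i=t^i+O(t^{i+1})$ in place of $t^i$. Each of these operations multiplies the matrix on the left by a unitriangular matrix.

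**(B)** A block of columns $u^\alpha,u^{\alpha+1},\dots,u^{\alpha+r-1}$ may be replaced by $u^\alpha R_0,\dots,u^\alpha R_{r-1}$, where the $R_k=t^k+O(t^{k+1})$ are any polynomials of degree less than $r$. Indeed, the transitions from the $u^k$ to the $t^k$, and from the $t^k$ to the $R_k$, are unitriangular. The rule remains valid if one linear map is applied to all columns of the block.

**(C)** The determinant vanishes if more than $\lceil m/2\rceil$ of the $F_j$ are even. To see this, use (A) with $\varphi_i=z^i$. The even columns are then supported in $\lceil m/2\rceil$ rows.

In particular, (A) and (B) give

$$
\det_{0\le i,j<m}\binom{\alpha+j}{i}=|u^\alpha,\dots,u^{\alpha+m-1}|=|1,t,\dots,t^{m-1}|=1.
\tag{2.1}
$$

We begin as in [5]. In (1.1), subtract half of row $b+i$ from row $i$, for $0\le i<c$. The upper-left $b\times c$ block becomes zero. The lower-left $c\times c$ block has determinant $2^c$ by (2.1), and we absorb this factor by doubling the first $c$ rows of the upper-right $b\times b$ block. Define the linear map $T$ by

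$$
TF=F+(\text{the terms of $F$ of degree less than $c$ in $t$}).
$$

The outcome is $\Delta(x;b,c)=(-1)^{bc}D(x)$, where

$$
D(x)=\big|\,u^{x+c},\dots,u^{x+b-1},\ Tu^{2y},\dots,Tu^{2y+c-1}\big| .
\tag{2.2}
$$

The first block of (2.2) has $d$ columns and the second has $c$. We evaluate $D(x)$ in three steps.

*Step 1. Making every column even or odd.* Put

$$
s=2\sinh\frac z2=t\,u^{-1/2},\qquad w=\cosh\frac z2=\Big(1+\frac t2\Big)u^{-1/2},\qquad N=u^{y+(c-1)/2}.
$$

For $i\ge0$ let

$$
\varphi_i=s^iw^{\varepsilon_i},\qquad
\varepsilon_i=\begin{cases}1&\text{if } i\equiv d \pmod 2,\\ 0&\text{otherwise.}\end{cases}
$$

Then $\varphi_i=t^i+O(t^{i+1})$, and $\varphi_i$ has the parity of $i$. Moreover,

$$
N\varphi_i=u^{x+c}\cdot t^i\Big(1+\frac t2\Big)^{\varepsilon_i}u^{(d-1-i-\varepsilon_i)/2}.
$$

For $i<d$ the last exponent is a nonnegative integer, and the factor following $u^{x+c}$ is a polynomial of degree less than $d$. By (B), the first block of (2.2) may be replaced by $N\varphi_0,\dots,N\varphi_{d-1}$.

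For the second block, let $0\le k<c$ and $n=c-1-k$. Lemma 1 provides a monic polynomial $p_n$ of degree $n$ such that $f_n(z)=u^yp_n(1/t)$ satisfies

$$
f_n(z)-(-1)^nf_n(-z)=O(z^{n+1}).
\tag{2.3}
$$

Define

$$
R_k=t^{c-1}p_n(1/t),\qquad P_k=(-1)^nt^{c-1}p_n(-1-1/t).
$$

Both are polynomials in $t$ of degree less than $c$, and $R_k=t^k+O(t^{k+1})$. By (B), the columns of the second block may be replaced by the $T(u^{2y}R_k)$.

The substitution $z\mapsto-z$ sends $1/t$ to $-1-1/t$, and $Ns^{c-1}=u^yt^{c-1}$. Therefore

$$
u^{2y}R_k=Ns^{c-1}f_n(z),\qquad P_k=(-1)^nNs^{c-1}f_n(-z).
$$

By (2.3) these two series agree modulo $t^c$. So $P_k$ consists exactly of the terms of $u^{2y}R_k$ of degree less than $c$, and

$$
T(u^{2y}R_k)=u^{2y}R_k+P_k=2Nh_k,\qquad
h_k:=s^{c-1}\,\frac{f_n(z)+(-1)^nf_n(-z)}2 .
\tag{2.4}
$$

Here $h_k=t^k+O(t^{k+1})$, and $h_k$ has the parity of $c-1-n=k$. Removing $N$ by (A), we arrive at

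$$
D(x)=2^c\,|\varphi_0,\dots,\varphi_{d-1},h_0,\dots,h_{c-1}|.
\tag{2.5}
$$

Of these $b$ columns, $\lceil d/2\rceil+\lceil c/2\rceil$ are even. If $b$ is even and $c$ is odd, this number is $b/2+1$, and (C) gives $D(x)=0$. This proves (i).

*Step 2. The dependence on $x$.* Expand $h_k=\sum_{i\ge0}a_{i,k}\varphi_i$. In the basis $(\varphi_i)$ the first $d$ columns of (2.5) are unit vectors, so (A) gives

$$
D(x)=2^c\det_{0\le i,k<c}(a_{d+i,k}).
$$

By Lemma 2, $a_{i,k}=\gamma_{i,k}\,G_i/G_k$, where $\gamma_{i,k}$ does not depend on $x$ and

$$
G_i=\frac{\Gamma(x+1+e_i)}{\Gamma(x+b-e_i)},\qquad e_i=\Big\lfloor\frac{d+i}2\Big\rfloor .
\tag{2.6}
$$

The $G_i$ are finite and nonzero because $x$ is not an integer. Take $G_{d+i}$ out of row $i$ and $1/G_k$ out of column $k$. By Lemma 3 the product of these factors is $\Pi(x)$, and the remaining determinant does not involve $x$. Hence

$$
D(x)=D(x_0)\,\frac{\Pi(x)}{\Pi(x_0)}.
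\tag{2.7}
$$

*Step 3. The value at $x_0$.* Let $x=x_0$, and assume that $b$ is odd or that $b$ and $c$ are both even. We claim that

$$
D(x_0)=2^c\,\big|\,u^{x_0+c},\dots,u^{x_0+b-1},\ 1,t,\dots,t^{c-1}\big| .
\tag{2.8}
$$

For $c=0$ this is (2.2). If $b$ is odd, then $y=0$ and $Tu^k=2u^k$ for $0\le k<c$, so (2.8) follows from (B).

Now let $b$ and $c\ge2$ be even, so that $y=\frac12$. By (B), the second block of (2.2) may be replaced by the columns $T(ut^k)$, that is, by

$$
2u,\ 2ut,\ \dots,\ 2ut^{c-2},\ 2t^{c-1}+t^c .
$$

If the summand $t^c$ is omitted, (B) again gives (2.8). It therefore suffices to show that the determinant vanishes when its last column is replaced by $t^c$.

In that determinant, transform the first block as in Step 1 and divide all columns by $N=u^{c/2}$. The first block becomes $\varphi_0,\dots,\varphi_{d-1}$, of which $d/2$ are even. The next $c-1$ columns form a basis of the span of the $e^{jz}$ with $j\in\mathbb Z$, $|j|<c/2$. An invertible column operation turns them into $\cosh jz$ for $0\le j<c/2$ and $\sinh jz$ for $0<j<c/2$. The last column is $s^c$, which is even. This makes $d/2+c/2+1>b/2$ even columns, so the determinant vanishes by (C). Thus (2.8) holds.

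Expanding (2.8) along its last $c$ columns, and using

$$
\binom{x_0+c+j}{c+i}=\frac{(x_0+j+1)_c}{(i+1)_c}\binom{x_0+j}{i}
$$

together with (2.1), we find

$$
D(x_0)=(-1)^{cd}2^c\det_{0\le i,j<d}\binom{x_0+c+j}{c+i}
=(-1)^{cd}2^c\prod_{i=1}^{d}\frac{(x_0+i)_c}{(i)_c}.
$$

Insert this in (2.7). Since $\Delta(x;b,c)=(-1)^{bc}D(x)$ and $(-1)^{bc+cd}=(-1)^c$, we obtain (1.3). ∎

## 3. Auxiliary Lemmas

We keep the notation of Section 2.

**Lemma 1.** *For every integer $n\ge0$ there is a monic polynomial $p_n$ of degree $n$ such that the Laurent series $f_n(z)=u^yp_n(1/t)$ is annihilated by*

$$
L_n=\partial_z^2-y^2-\frac{n(n+1)}{s^2}.
$$

*This series satisfies* (2.3).

*Proof.* Put $v=1/t$, so that $\partial_zv=-v(v+1)=-1/s^2$. For any polynomial $p$, the chain rule gives

$$
L_n\big(u^yp(v)\big)=\frac{u^y}{s^2}\Big(v(v+1)p''(v)+(2v+1-2y)p'(v)-n(n+1)p(v)\Big).
$$

The operator $p\mapsto v(v+1)p''+(2v+1-2y)p'$ sends $v^m$ to $m(m+1)v^m+m(m-2y)v^{m-1}$. It is triangular with distinct diagonal entries, so it has a monic eigenpolynomial $p_n$ of degree $n$ with eigenvalue $n(n+1)$. This proves the first assertion.

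Since $s^2$ is even, $L_n$ also annihilates $f_n(-z)$, and hence $g=f_n(z)-(-1)^nf_n(-z)$. Suppose that $g\ne0$, and let $m$ be the lowest exponent of $z$ in $g$. The series $f_n$ begins with $z^{-n}$, and this term cancels in $g$, so $m>-n$. The coefficient of $z^{m-2}$ in $L_ng=0$ gives $(m+n)(m-n-1)=0$. Therefore $m=n+1$. ∎

**Lemma 2.** *Let $0\le k<c$, and let $h_k=\sum_i a_{i,k}\varphi_i$ be the series in* (2.4). *Then $a_{i,k}G_k/G_i$ is independent of $x$.*

*Proof.* The leading term and the parity of $h_k$ show that $a_{k,k}=1$, and that $a_{i,k}=0$ unless $i\in\{k,k+2,k+4,\dots\}$. For these $i$, the exponent $\varepsilon_i$ has a common value $\varepsilon\in\{0,1\}$. With $n=c-1-k$, the operator $L_n$ annihilates $f_n(\pm z)$, and hence also

$$
s^{1-c}h_k=\sum_{i}a_{i,k}\,s^{i-c+1}w^{\varepsilon}.
$$

From $\partial_zs=w$, $\partial_zw=s/4$ and $w^2=1+s^2/4$ we get, for every integer $m$,

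$$
\partial_z(s^m)=ms^{m-1}w,\qquad \partial_z(s^mw)=ms^{m-1}+\tfrac{m+1}4\,s^{m+1}.
$$

Consequently

$$
L_n(s^mw^\varepsilon)=(m+n)(m-n-1)\,s^{m-2}w^\varepsilon-\Big(y^2-\frac{(m+\varepsilon)^2}4\Big)s^mw^\varepsilon .
$$

For $i=k+2,k+4,\dots$, the coefficient of $s^{i-c-1}w^\varepsilon$ in $L_n(s^{1-c}h_k)=0$ therefore gives

$$
(i-k)(i+k+1-2c)\,a_{i,k}=\Big(y^2-\frac{(i-c-1+\varepsilon)^2}4\Big)a_{i-2,k}.
\tag{3.1}
$$

The factor on the left is independent of $x$. It is nonzero because $i>k$ and $i+k+1-2c$ is odd. Since $e_i=(d+i-1+\varepsilon)/2$, the factor on the right equals

$$
\Big(x+\frac b2\Big)^2-\Big(e_i-\frac b2\Big)^2=(x+e_i)(x+b-e_i)=\frac{G_i}{G_{i-2}} .
$$

The lemma follows from (3.1) by induction on $i$. ∎

**Lemma 3.** *We have $\displaystyle\prod_{k=0}^{c-1}\frac{G_{d+k}}{G_k}=\Pi(x)$.*

*Proof.* By (2.6), the left-hand side is

$$
\prod_{k=0}^{c-1}\frac{\Gamma(x+1+d+\lfloor k/2\rfloor)}{\Gamma(x+1+\lfloor (d+k)/2\rfloor)}\;
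\prod_{k=0}^{c-1}\frac{\Gamma(x+b-\lfloor (d+k)/2\rfloor)}{\Gamma(x+c-\lfloor k/2\rfloor)} .
$$

Substituting $k=i-1$ in the first product and $k=c-i$ in the second, we get

$$
\prod_{i=1}^{c}\frac{\Gamma(x+d+\lceil i/2\rceil)\;\Gamma(x+\lceil (b+i)/2\rceil)}
{\Gamma(x+\lceil (c+i)/2\rceil)\;\Gamma(x+\lceil (d+i)/2\rceil)} ,
$$

which is (1.2) written with gamma functions. ∎

## References

[1] G. E. Andrews, R. Askey and R. Roy, *Special Functions*, Cambridge University Press, 1999.

[2] E. Bombieri, D. C. Hunt and A. J. van der Poorten, Determinants in the study of Thue's method and curves with prescribed singularities, *Experiment. Math.* **4** (1995), 87–96.

[3] I. M. Gessel and G. Xin, The generating function of ternary trees and continued fractions, *Electron. J. Combin.* **13** (2006), R53.

[4] C. Krattenthaler, Advanced determinant calculus, *Sém. Lothar. Combin.* **42** (1999), Article B42q; arXiv:math/9902004.

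[5] C. Krattenthaler and D. Zeilberger, Proof of a determinant evaluation conjectured by Bombieri, Hunt and van der Poorten, *New York J. Math.* **3** (1997), 54–102; arXiv:math/9806042.

[6] K. Mahler, Ein Beweis des Thue-Siegelschen Satzes über die Approximation algebraischer Zahlen für binomische Gleichungen, *Math. Ann.* **105** (1931), 267–276; English translation by K. Levy, arXiv:1507.01447.

[7] A. J. van der Poorten, A powerful determinant, *Experiment. Math.* **10** (2001), 307–320.
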